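\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\newcommand{\eps}{\varepsilon}
\newcommand{\lact}{\triangleright}
\newcommand{\Cr}{\mathcal{C}_r}
\newcommand{\Cl}{\mathcal{C}_\ell}
\newcommand{\ld}[1]{{}^{\vee}\!#1}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}

\title[Depth two without projectivity]
{Hopf Algebra Actions on Extensions of Depth Two without Projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\subseteq M\subseteq M_1\subseteq M_2$ be the tower of endomorphism
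algebras over an extension of $k$-algebras with trivial centralizer. We prove
that the depth 2 conditions of Kadison and Nikshych, with no other hypothesis,
hold if and only if $A=C_{M_1}(N)$ is a finite dimensional Hopf algebra and
$M_1=M\#A$. Then $B=C_{M_2}(M)$ is the dual Hopf algebra and $M_2=M_1\#B$. The
extension need not be split, separable, Frobenius or projective, and no
finiteness is assumed. For finite bases we allow any semilocal centralizer and
obtain a Hopf algebroid. Every non-trivial finite dimensional Hopf algebra
arises from an extension which satisfies the depth 2 conditions but is not of
depth two in the later sense of Kadison and Szlach\'anyi. We also show that the
two depth 2 conditions are independent.
\end{abstract}

\maketitle

\section{Introduction}

Any subalgebra pair $N\subseteq M$ over a field $k$ gives rise to a tower
\[
N\subseteq M\subseteq M_1:=\End(M_N)\subseteq M_2:=\End((M_1)_M),
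\]
in which $M$ and $M_1$ are embedded by left multiplication. The tower has
centralizers
\[
R:=C_M(N),\qquad A:=C_{M_1}(N),\qquad B:=C_{M_2}(M),
\]
and $M/N$ is \textit{irreducible} if $R=k1$. The \textit{depth 2 conditions} of
Kadison and Nikshych \cite{KN} are:
\begin{enumerate}
\item the right $M$-module $M_1$ has a basis contained in $A$;
\item the right $M_1$-module $M_2$ has a basis contained in $B$.
\end{enumerate}
Their main theorem is an algebraic form of the theorem of Ocneanu, Szyma\'nski
\cite{S} and Longo \cite{Lo} on subfactors. It concerns an irreducible, split,
separable Frobenius extension satisfying (1) and (2), and states that $A$ and $B$
are dual semisimple Hopf algebras with $M_1\cong M\#A$ and $M_2\cong M_1\#B$. It
is remarked in \cite{KN} that (1) and (2) are meaningful for every extension.

The subsequent theory replaces $M_1$ by $M\otimes_NM$, to which it is isomorphic
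in the Frobenius case. Kadison and Szlach\'anyi \cite{KS} call $M/N$
\textit{left D2} if $M\otimes_NM$ is a direct summand of some $M^n$ as an
$N$-$M$-bimodule, and define \textit{right D2} symmetrically. For D2 extensions
they obtain bialgebroids over $R$. For D2 Frobenius extensions they obtain Hopf
algebras if $R=k$, and weak Hopf algebras if $R$ is separable (see also
\cite{KN2}). An irreducible balanced extension which is D2 on one side is already
Hopf-Galois, by results of Kadison \cite{K1} and Schauenburg \cite{Sch1}. The
papers \cite{K3,K4} treat infinite direct sums and the case $R\subseteq N$.
Recently Ghosh and Palcoux \cite{GP} have reconstructed a Hopf algebra from the
same condition on the tensor square of a connected algebra generating a finite
tensor category.

A D2 condition makes $M\otimes_NM$ a projective $M$-module. It therefore excludes
many actions of a Hopf algebra $H$ for which $\End(M_N)\cong M\#H$, for instance
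those in the non-commutative Auslander theorem \cite{BHZ} that are not Galois. In
this paper we return to conditions (1) and (2), and show that they characterize
the smash product decomposition exactly.

\begin{theorem}\label{main}
For an irreducible extension $M/N$ the following are equivalent.
\begin{enumerate}
\item[(a)] Conditions \textup{(1)} and \textup{(2)} hold, with bases of any
cardinality.
\item[(b)] Condition \textup{(1)} holds with a finite basis.
\item[(c)] The algebra $A$ has a structure of finite dimensional Hopf algebra
such that evaluation makes $M$ an $A$-module algebra and $m\#a\mapsto ma$ is an
isomorphism $M\#A\cong M_1$.
\end{enumerate}
In this case the Hopf algebra structure is unique, $B\cong A^*$, and
$M_2\cong M_1\#B$.
\end{theorem}

The theorem of \cite{KN} is the split separable Frobenius case
(Corollary~\ref{semisimple}). For finite bases we can also weaken irreducibility
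to the assumption that $R$ is \textit{semilocal}, i.e., artinian modulo its
Jacobson radical. This allows every finite dimensional centralizer.

\begin{theorem}\label{algebroid}
Let $M/N$ be an extension satisfying one of the following.
\begin{enumerate}
\item[(i)] $R$ is semilocal, and \textup{(1)} and \textup{(2)} hold with finite
bases.
\item[(ii)] $R$ is semisimple artinian, and $M_1$ is a direct summand of some
$M^n$ as an $N$-$M$-bimodule.
\end{enumerate}
Then $A$ is a left bialgebroid over $R$ whose two canonical maps are bijective,
$B\cong\Hom({}_RA,{}_RR)$ is a left bialgebroid over $R^{\op}$, and
$M_1\cong M\#A$, $M_2\cong M_1\#B$. If $R$ is a separable $k$-algebra, then $A$
and $B$ are dual weak Hopf algebras.
\end{theorem}

Without condition (2), infinite dimensional Hopf algebras appear. We describe
them under a mild restriction on $M$, which is satisfied by all domains and all
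non-artinian simple algebras.

\begin{theorem}\label{infinite}
Let $M/N$ be irreducible. Suppose that $M$ has an infinite strictly descending
chain of principal right ideals, or is a simple $M$-$N$-bimodule. Then the left
$M$-module $M_1$ has a basis in $A$ if and only if $A$ is a bialgebra, acting on
$M$ by evaluation, with $M\#A\cong M_1$ via multiplication. In that case
condition \textup{(1)} holds if and only if $A^{\cop}$ is a Hopf algebra.
\end{theorem}

Finally, every bialgebra occurs, and it does so outside the D2 theory.

\begin{theorem}\label{realization}
For every bialgebra $H$ there is an $H$-module algebra $M$, with invariants $N$,
such that $M/N$ is irreducible, $M\#H\cong\End(M_N)$ via the natural map, and
$A=H$. If $H\neq k$, then $M_N$ is not projective and $M/N$ is neither left nor
right D2, even in the extended sense of \cite{K3}.
\end{theorem}

It is asked in \cite{KN} whether (1) and (2) are independent. For Frobenius
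extensions, depth two passes from $M/N$ to $M_1/M$ \cite[Section~6]{KS}, and back
again if $M_N$ is a generator \cite[Theorem~5.7]{K2}. We show in
Corollary~\ref{independent} that for general irreducible extensions neither
condition implies the other.

In our setting there are no Jones idempotents or conditional expectations from
which to build a pairing. Moreover, condition (1) concerns the right module
$M_1$, while a comultiplication comes from the left module. The key step is
Theorem~\ref{symmetry}, which passes from one side to the other by comparing the
bimodule $M_1$ with its dual. Finiteness is proved in Proposition~\ref{finite}.
Theorems~\ref{main} and~\ref{algebroid} follow in Section~4, and
Theorems~\ref{infinite} and~\ref{realization} are proved in Sections~5 and~6.

\section{Bimodules over an arbitrary extension}

In this section we fix notation, introduce two dual categories of
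$M$-bimodules, and record two properties of coinduction from $N$ to $M$.

Algebras are unital and non-zero, subalgebras share the unit, and unadorned
tensor products are over $k$. Left and right multiplication by $m$ on $M$ are
denoted by $\lambda_m$ and $\rho_m$. Thus $M_1$ is an $M$-bimodule via
$mfm'=\lambda_mf\lambda_{m'}$, and
\[
A=\End({}_NM_N),\qquad B=\End({}_M(M_1)_M),\qquad
C_{M_1}(M)=\rho(R)\cong R^{\op}.
\]
For an $N$-bimodule $X$ we put $X^N=\{x\in X\mid nx=xn \text{ for all } n\in N\}$.
The class of direct summands of finite direct sums of copies of a bimodule $X$ is
denoted by $\add X$.

If $M/N$ is irreducible, a right $M$-basis of $M_1$ in $A$ is a $k$-basis of $A$,
since the coefficients of an element of $A$ commute with $N$. Condition (1) then
says that $A\otimes M\to M_1$, $a\otimes m\mapsto a\lambda_m$, is bijective. The
same remark applies on the left.

\subsection*{Two categories of bimodules}
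Let $\Cr$ be the category of $M$-bimodules $X$ with ${}_NX_M\in\add({}_NM_M)$,
and $\Cl$ the category of $M$-bimodules $Y$ with ${}_MY_N\in\add({}_MM_N)$.
Morphisms are $M$-bimodule maps. Both categories are closed under finite direct
sums and summands. Condition (1) with a finite basis implies $M_1\in\Cr$.

\begin{lemma}\label{hom}
Let $X\in\Cr$, $Y\in\Cl$, and let $P$ be an $N$-bimodule. Then $(X^N)_R$ and
${}_R(Y^N)$ are finitely generated projective, multiplication
$M\otimes_RY^N\to Y$ is bijective, and so are the maps
\begin{align*}
X^N\otimes_R\Hom_{N\text{-}N}(P,M)&\to\Hom_{N\text{-}N}(P,X),
 & x\otimes g&\mapsto xg(-),\\
\Hom_{N\text{-}N}(P,M)\otimes_RY^N&\to\Hom_{N\text{-}N}(P,Y),
 & g\otimes y&\mapsto g(-)y.
\end{align*}
\end{lemma}

\begin{proof}
The assertions involve only ${}_NX_M$ and ${}_MY_N$. They hold for $M$ and pass
to finite sums and summands.
\end{proof}

Put $X^\vee=\Hom(X_M,M_M)$ and $\ld{Y}=\Hom({}_MY,{}_MM)$, with bimodule
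structures
\[
(mfm')(x)=mf(m'x),\qquad (mgm')(y)=g(ym)m'.
\]
The $M$-$N$-bimodule $X^\vee$ depends only on ${}_NX_M$, and $M^\vee\cong M$. So
$X\in\Cr$ implies $X^\vee\in\Cl$, and likewise $Y\in\Cl$ implies $\ld{Y}\in\Cr$.
Since finitely generated projective modules are reflexive, these functors are
mutually inverse dualities between $\Cr$ and $\Cl$.

\subsection*{Coinduction}
For every $M$-bimodule $Z$, the usual adjunction is a bijection
\begin{equation}\label{adjunction}
\Hom_{M\text{-}M}(Z,M_1)\xrightarrow{\ \cong\ }\Hom_{M\text{-}N}(Z,M)=(\ld{Z})^N,
\qquad g\mapsto g(-)(1).
\end{equation}
Its inverse sends $\theta$ to the map $g$ with $g(z)(x)=\theta(zx)$.

For an $N$-bimodule $Y$ let $G(Y)=\Hom(M_N,Y_N)$. This is an
$N$-$M_1$-bimodule, with $M_1$ acting by composition. It is an
$M$-$M_1$-bimodule if $Y$ is an $M$-$N$-bimodule. Note that $G(M)=M_1$.

\begin{lemma}\label{absorb}
Let $Y\in\Cl$ be finitely generated projective as a right $M$-module. Then
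$Y\otimes_MM_1\in\add M_1$ as an $M$-$M_1$-bimodule.
\end{lemma}

\begin{proof}
The bimodule map $Y\otimes_MM_1\to G(Y)$, $y\otimes f\mapsto yf(-)$, is natural in
$Y_M$ and bijective for $Y_M=M$. Hence it is bijective. Since
${}_MY_N\in\add M$, we have $G(Y)\in\add G(M)$.
\end{proof}

\section{Depth 2 properties}

In this section we prove that $M_1\in\Cl$ under either hypothesis of
Theorem~\ref{algebroid}. We then show that the bases in conditions (1) and (2)
are finite when both conditions hold and $M/N$ is irreducible.

\subsection*{From right to left}
Put $Q=M_1^\vee$. Its $M$-bimodule structure extends to an $M$-$M_1$-bimodule
structure by $(qw)(w')=q(ww')$.

\begin{lemma}\label{dualprojective}
Under either hypothesis of Theorem~\ref{algebroid}, $M_1\in\Cr$ and the right
$M$-module $Q$ is finitely generated projective.
\end{lemma}

\begin{proof}
That $M_1\in\Cr$ is clear. In case (i), a basis of $(M_1)_M$ with $n$ elements
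gives an isomorphism $M_2\cong Q^n$ of right $M_1$-modules. By (1) and (2), $M_2$
is a free right $M$-module of finite rank, and the claim follows.

In case (ii) we show that every $Y\in\Cl$ lies in $\Cr$; this applies to $Y=Q$.
As an $N$-$M$-bimodule, $G(Y)\in\add M_1\subseteq\add M$. In particular
$G(Y)\in\add({}_NM_N)$, so that also $GG(Y)\in\add M_1\subseteq\add M$ as an
$N$-$M$-bimodule. Consider the $N$-$M$-bimodule map
\[
d:G(Y)\to GG(Y),\qquad (df)(x)(z)=f(xz)-f(x)z.
\]
Its kernel is $\Hom(M_M,Y_M)\cong Y$. The category $\add({}_NM_M)$ is equivalent
to that of finitely generated projective modules over $\End({}_NM_M)\cong R$. As
$R$ is semisimple, there is an $N$-$M$-bimodule map $d'$ with $dd'd=d$. Then
$\ker d$ is the image of the idempotent $\id-d'd$. So ${}_NY_M$ is a direct
summand of $G(Y)$.
\end{proof}

We need a theorem of Camps and Dicks \cite{CD}: a subring of a semilocal ring $T$
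is semilocal if it contains the inverse of each of its elements that is
invertible in $T$. (For finite dimensional $R$ this is not needed.) The count
below is modelled on the classical proof that a finite dimensional algebra which
is self-injective on one side is quasi-Frobenius.

\begin{theorem}\label{symmetry}
Suppose that $R$ is semilocal, $M_1\in\Cr$, and $Q_M$ is finitely generated
projective. Then $\add M_1=\add Q$ as $M$-bimodules. Consequently $M_1\in\Cl$ and
$\ld{M_1}\in\add M_1$.
\end{theorem}

\begin{proof}
We have $Q\in\Cl$. The $M$-bimodule maps
\[
Q\to Q\otimes_MM_1\to Q,\qquad q\mapsto q\otimes1,\quad q\otimes w\mapsto qw,
\]
compose to the identity. By Lemma~\ref{absorb}, $Q\in\add M_1$. Thus $Q$ is
isomorphic to the image of an idempotent $e$ in
$T=\End_{M\text{-}M}(M_1^{\,n})=\mathrm{Mat}_n(B)$ for some $n$. Since
$(-)^\vee$ is a duality,
\begin{equation}\label{corner}
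eTe\cong\End_{M\text{-}M}(Q)\cong B^{\op}.
\end{equation}

The ring $\End_{N\text{-}M}(M_1)$ is a corner of a matrix ring over $R$, so it is
semilocal. The inverse of a bijective $M$-bimodule map is an $M$-bimodule map.
Hence the subring $B$ is semilocal too. Let $B/J(B)$ have $s$ simple factors,
where $J$ denotes the Jacobson radical. Then $\bar T=T/J(T)$ has $s$ simple
factors. The number of simple factors of $eTe/J(eTe)=\bar e\bar T\bar e$ is the
number of factors of $\bar T$ in which $\bar e$ is non-zero. By \eqref{corner}
this number is $s$. Therefore $\bar T\bar e\bar T=\bar T$, and so $TeT=T$. This
means that the identity of $M_1^{\,n}$ is a finite sum of maps factoring through
$Q$, i.e., $M_1\in\add Q$.

It follows that $M_1\in\Cl$, and that $\ld{M_1}\in\add(\ld{Q})=\add M_1$.
\end{proof}

\subsection*{Finiteness}
We use a theorem of Faith \cite{F}: if the free right module of countably
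infinite rank over a ring is injective, then the ring is quasi-Frobenius, and in
particular left artinian. The \textit{rank} of a tensor in $V\otimes W$ is the
least number of simple tensors of which it is a sum.

\begin{proposition}\label{finite}
If an irreducible extension satisfies \textup{(1)} and \textup{(2)}, then
$\dim_kA<\infty$.
\end{proposition}

\begin{proof}
Suppose that $A$ is infinite dimensional. Then so is $M$. Identify $M_1$ with
$A\otimes M$, and write $\Lambda_w\in M_2$ for left multiplication by $w\in M_1$.
The centralizer $C=C_{M_2}(N)$ consists of the $N$-$M$-bimodule endomorphisms of
$A\otimes M$, which are the maps $c\otimes\id$ with $c\in\End_k(A)$.

Let $\{b_j\}\subseteq B$ be a basis as in (2). An element
$\sum_jb_j\Lambda_{w_j}$ commutes with $N$ if and only if every $w_j$ lies in
$A$. Hence $C\cong\End_k(A)$ is a free right $A$-module, for the action
$(ca)(a')=c(aa')$. Its rank is infinite, because $\dim\End_k(A)>\dim A$. It is
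also injective, being coinduced from $k$. By Faith's theorem $A$ is left
artinian. The annihilators in $A$ of the finite subsets of $M$ form a directed
family of left ideals with zero intersection. So some finite set $E\subseteq M$
has zero annihilator.

Let $\{a_i\}$ be a basis of $A$. For fixed $a\in A$ write
\[
\lambda_xa=\sum_ia_i\lambda_{\varphi_i(x)}\qquad(x\in M).
\]
By uniqueness of the coefficients, $\varphi_i\in A$. Almost all $\varphi_i$
vanish on $E$, so only a finite number $d(a)$ of them are non-zero. Thus the
tensor $\lambda_xa\in A\otimes M$ has rank at most $d(a)$, for every $x$.

By (1) and (2), $M_2=B\Lambda_A\Lambda_M=C\Lambda_M$, and elements of $C$ do not
increase rank. So for each $F\in M_2$ there is an $r$ such that $F(a)$ has rank at
most $r\,d(a)$ for all $a\in A$. On the other hand, $A\otimes M$ contains tensors
of every rank, and $F$ may be prescribed freely on a basis of $A$. Choose
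distinct basis elements $a_1,a_2,\dots$ and an $F$ such that $F(a_n)$ has rank
greater than $n\,d(a_n)$ for all $n$. This is a contradiction.
\end{proof}

\section{Hopf structures on centralizers and smash products}

In this section we put a bialgebroid structure on $A$, prove that its canonical
maps are bijective, and deduce Theorems~\ref{algebroid} and~\ref{main}. We end by
recovering the theorem of \cite{KN}.

\subsection*{The comultiplication}
Our conventions for left bialgebroids and their smash products are those of
\cite[Section~2]{KS}. We give $A$ the source map $r\mapsto\lambda_r$ and the
target map $r\mapsto\rho_r$. Thus $A\otimes_RA$ is defined by the relations
$\rho_ra\otimes b=a\otimes\lambda_rb$. The formulas in the next proposition are
those found for D2 extensions in \cite[Section~4]{KS}.

\begin{proposition}\label{bialgebroid}
Suppose $M_1\in\Cl$. Then $A$ has a unique left bialgebroid structure over $R$,
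with these source and target maps, such that
\begin{equation}\label{measuring}
a(xy)=a\1(x)\,a\2(y),\qquad\eps(a)=a(1)\qquad(x,y\in M).
\end{equation}
The map $M\#A\to M_1$, $m\#a\mapsto\lambda_ma$, is an algebra isomorphism.
\end{proposition}

\begin{proof}
Let $D^n=\Hom_{N\text{-}N}(M^{\otimes_Nn},M)$. By Lemma~\ref{hom},
\[
D^{n+1}\cong\Hom_{N\text{-}N}(M^{\otimes_Nn},M_1)\cong D^n\otimes_RA.
\]
By induction we get bijections
\[
\pi_n:A^{\otimes_Rn}\to D^n,\qquad
\pi_n(a_1\otimes\dots\otimes a_n)(x_1,\dots,x_n)=a_1(x_1)\cdots a_n(x_n).
\]
So \eqref{measuring} defines $\Delta(a)=a\1\otimes a\2$ uniquely, and
$\Delta(1)=1\otimes1$. In each line below, where $r,s\in R$, both sides of the
identity are sent by $\pi_2$ or $\pi_3$ to the function on the right:
\begin{align*}
\Delta(\lambda_r\rho_sa)&=\lambda_ra\1\otimes\rho_sa\2, && r\,a(xy)\,s,\\
a\1\rho_r\otimes a\2&=a\1\otimes a\2\lambda_r, && a(xry),\\
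\Delta(ab)&=a\1b\1\otimes a\2b\2, && a(b(xy)),\\
(\Delta\otimes\id)\Delta(a)&=(\id\otimes\Delta)\Delta(a), && a(xyz).
\end{align*}
The map $\eps$ is unital and $R$-bilinear. Setting $x=1$ or $y=1$ in
\eqref{measuring} shows that it is a counit. Also
$\eps(ab)=a(b(1))=\eps(a\lambda_{\eps(b)})=\eps(a\rho_{\eps(b)})$. These are the
axioms of a left bialgebroid, and \eqref{measuring} says that $M$ is a module
algebra.

The map $M\#A=M\otimes_RA\to M_1$ is bijective by Lemma~\ref{hom}. It is
multiplicative because $a\lambda_x=\lambda_{a\1(x)}a\2$.
\end{proof}

\subsection*{The canonical maps}
Let $A\otimes_\rho A$ and $A\otimes_\lambda A$ be the tensor products over the
subalgebras $\rho(R)$ and $\lambda(R)$ of $A$. The \textit{canonical maps} are
\begin{align*}
\beta&:A\otimes_\rho A\to A\otimes_RA, & a\otimes b&\mapsto a\1\otimes a\2b,\\
\beta'&:A\otimes_\lambda A\to A\otimes_RA, & a\otimes b&\mapsto a\1b\otimes a\2.
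\end{align*}
Bijectivity of $\beta$ means that $A$ is a Hopf algebroid in the sense of
Schauenburg, or $\times_R$-Hopf algebra \cite{Sch2}. Bijectivity of $\beta'$
means the same for $A^{\cop}$.

\begin{proposition}\label{canonical}
Under the hypotheses of Theorem~\ref{symmetry}, $\beta$ and $\beta'$ are
bijective.
\end{proposition}

\begin{proof}
We have $\pi_2\beta'(a\otimes b)(x,y)=a(b(x)y)=(a\lambda_{b(x)})(y)$. So
$\pi_2\beta'$ is the bijection of Lemma~\ref{hom} for $X=M_1$ and $P=M$.

For $\beta$ we use a second bimodule with centralizer $A$. Put $U=\ld{M_1}$ and
$X=\ld{U}$. By Theorem~\ref{symmetry}, $U\in\add M_1$. Hence
$X\in\add U\subseteq\add M_1$, and $X$ lies in both $\Cl$ and $\Cr$.

Let $u\in U^N$ be evaluation at $1$. For $Z\in\Cl$, duality and
\eqref{adjunction} give
\[
\Hom_{M\text{-}M}(U,\ld{Z})\cong\Hom_{M\text{-}M}(Z,M_1)\cong(\ld{Z})^N,
\]
and the composite is $g\mapsto g(u)$. Taking $Z=Q$, we see that $g\mapsto g(u)$ is
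a bijection $\Hom_{M\text{-}M}(U,M_1)\to A$. Now define
\[
\kappa:X\to\End({}_NM),\qquad\kappa(\theta)(x)=\theta(ux).
\]
By what was just shown, together with \eqref{adjunction} for $Z=U$, the map
$\kappa$ restricts to a bijection $X^N\to A$. Write $a\mapsto\hat a$ for its
inverse. From the definition of the bimodule $X$ we have
\begin{equation}\label{kappa}
\kappa(m\hat am')(x)=a(xm)\,m'.
\end{equation}
In particular $r\hat a=\widehat{a\rho_r}$ and $\hat ar=\widehat{\rho_ra}$ for
$r\in R$. Lemma~\ref{hom} therefore provides two bijections
\[
A\otimes_\rho A\longrightarrow\Hom_{N\text{-}N}(M,X)\longleftarrow A\otimes_RA,
\]
given by $a\otimes b\mapsto b(-)\hat a$ and $c\otimes c'\mapsto\hat c\,c'(-)$. If
$a\otimes b$ corresponds to $\sum_ic_i\otimes c_i'$, then \eqref{kappa} gives
\[
a(x\,b(y))=\sum_ic_i(x)\,c_i'(y)\qquad(x,y\in M).
\]
Since $\pi_2$ is injective, $\sum_ic_i\otimes c_i'=\beta(a\otimes b)$. So $\beta$
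is bijective.
\end{proof}

\subsection*{The main theorems}

\begin{proof}[Proof of Theorem~\ref{algebroid}]
By Lemma~\ref{dualprojective} and Theorem~\ref{symmetry}, $M_1\in\Cl$. The
assertions about the bialgebroid $A$ and about $M_1$ are then
Propositions~\ref{bialgebroid} and~\ref{canonical}.

By Lemma~\ref{absorb}, $M_1\otimes_MM_1\in\add M_1$ as an $M$-$M_1$-bimodule. Its
right $M_1$-dual is $M_2$. Hence $M_2\in\add M_1$ as an $M_1$-$M$-bimodule, and
Proposition~\ref{bialgebroid} applies to the extension $M_1/M$. It makes $B$ a
left bialgebroid over $C_{M_1}(M)\cong R^{\op}$ with $M_2\cong M_1\#B$. By
\eqref{adjunction},
\begin{equation}\label{pairing}
B\cong\Hom_{M\text{-}N}(M\otimes_RA,M)\cong\Hom({}_RA,{}_RR),
\end{equation}
where $b$ corresponds to $a\mapsto b(a)(1)$.

Let $R$ be separable, so that $A$ is finite dimensional. Then $R$ has a Frobenius
system of index one, and such a system turns a bialgebroid over $R$ into a weak
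bialgebra \cite[Section~9]{KS}, \cite{Sch3}. This is a weak Hopf algebra if and
only if $\beta$ is bijective \cite[Theorem~6.1]{Sch3}. So $A$ is a weak Hopf
algebra with target subalgebra $\lambda(R)$, and $M_1$ is its smash product with
$M$. The dual $A^*$ acts faithfully on $M\#A$ by
$\phi\lact(m\#a)=m\#a\1\phi(a\2)$. By Nikshych's duality theorem
\cite[Theorem~3.3]{N}, this action is right $M$-linear and induces an isomorphism
$M_1\#A^*\cong M_2$. It is visibly left $M$-linear, so $A^*\subseteq B$. As $R$ is
semisimple, \eqref{pairing} gives $\dim B=\dim A$. Hence $B=A^*$.
\end{proof}

Recall that if $H$ is a bialgebra such that $H^{\cop}$ has an antipode $\bar S$,
and $M$ is an $H$-module algebra, then the multiplication map
$\gamma:H\otimes M\to M\#H$ is bijective:
\begin{equation}\label{gamma}
\gamma(h\otimes x)=(h\1\lact x)\#h\2,\qquad
\gamma^{-1}(x\#h)=h\2\otimes(\bar S(h\1)\lact x).
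\end{equation}
This applies to finite dimensional Hopf algebras, whose antipodes are bijective
\cite{Mo}.

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{finite} shows that (a) implies (b). If (b) holds,
Theorem~\ref{algebroid}(ii) applies with $R=k$. A weak Hopf algebra with base $k$
is a Hopf algebra, so we obtain (c), as well as $B\cong A^*$ and
$M_2\cong M_1\#B$. Uniqueness is part of Proposition~\ref{bialgebroid}. Finally,
assume (c). Then (b) holds by \eqref{gamma}. Hence $M_2\cong M_1\#B$ with $B$ a
finite dimensional Hopf algebra, and \eqref{gamma} gives condition (2).
\end{proof}

\begin{corollary}\label{semisimple}
Let $M/N$ be irreducible and satisfy \textup{(1)} and \textup{(2)}. If $M/N$ is
split, then $A$ is semisimple and $N=M^A$. If $M/N$ is separable, then $B$ is
semisimple. If it is both, then $A$ and $B$ are involutive. In any case, $M/M^A$
is $B$-Galois if and only if $M$ is a finitely generated projective right
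$M^A$-module.
\end{corollary}

\begin{proof}
A bimodule projection $E:M\to N$ is an element of $A$ with $aE=\eps(a)E$ and
$\eps(E)=1$. So $A$ is semisimple by Maschke's theorem, and $M^A=E(M)=N$. If
$\sum_ix_i\otimes y_i$ is a separability element, then
$f\mapsto\sum_if(x_i)y_i$ is an $M$-bimodule projection $M_1\to M$, and the same
argument applies to $B$. A semisimple and cosemisimple Hopf algebra is involutive
\cite{EG}. For the last statement, note that $M\#A\cong M_1=\End(M_{M^A})$. Given
this isomorphism, the Galois property is equivalent to $M_{M^A}$ being finitely
generated projective \cite[Theorem~8.3.3]{Mo}.
\end{proof}

\section{Infinite dimensional centralizers}

In this section we prove Theorem~\ref{infinite}. The point is to show that
$a(xy)$ is a finite sum of products as in \eqref{measuring}. The first case of
the following lemma adapts an argument of Chase \cite{Ch}.

\begin{lemma}\label{summable}
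Let $M/N$ be as in Theorem~\ref{infinite}, and suppose that ${}_MM_1$ has a basis
in $A$. Let $(\psi_i)$ be a family in $A$ such that, for each $x\in M$, almost all
$\psi_i(x)$ are zero. Then almost all $\psi_i$ are zero.
\end{lemma}

\begin{proof}
If the $\psi_i$ span a finite dimensional space, the elements of that space are
determined by their values on a finite subset of $M$, and we are done. Otherwise
we may pass to a linearly independent subsequence $\psi_1,\psi_2,\dots$. For
arbitrary $m_i\in M$, the pointwise finite sum $f=\sum_i\lambda_{m_i}\psi_i$ lies
in $M_1$.

Suppose first that $m_1M\supsetneq m_2M\supsetneq\cdots$. Extend $(\psi_i)$ to a
$k$-basis of $A$, which is a left $M$-basis of $M_1$. Let $\theta_n:M_1\to M$ be
the coefficient of $\psi_n$. For some $n$ we have $\theta_n(f)=0$. But
\[
f=\sum_{i\le n}\lambda_{m_i}\psi_i+\lambda_{m_{n+1}}g
\]
for some $g\in M_1$. So $m_n=-m_{n+1}\theta_n(g)\in m_{n+1}M$, a contradiction.

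Suppose next that ${}_MM_N$ is simple. Its endomorphism ring is $k$. For an
$N$-bimodule $P$, the kernel of the $M$-$N$-bimodule map
\[
M\otimes\Hom_{N\text{-}N}(P,M)\to\Hom(P_N,M_N),\qquad m\otimes g\mapsto\lambda_mg,
\]
therefore has the form $M\otimes V$. As $1\otimes g\mapsto g$, we get $V=0$. Now
$M$ is infinite dimensional, so we may choose the $m_i$ linearly independent over
$k$. Let $f\in M_1=M\otimes A$ have rank $r$. The $N$-bimodules
$P_n=\bigcap_{i>n}\ker\psi_i$ increase and have union $M$. For large $n$, the
restrictions of $\psi_1,\dots,\psi_{r+1}$ to $P_n$ are linearly independent. Then
$f|_{P_n}$ is represented by the tensor $\sum_{i\le n}m_i\otimes\psi_i|_{P_n}$, of
rank greater than $r$, and also by a tensor of rank at most $r$. This contradicts
the injectivity just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}]
A smash product $M\#A$ has a left $M$-basis in $A$. Conversely, let $\{a_i\}$ be
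such a basis of $M_1$. For $a\in A$ write
$a\lambda_x=\sum_i\lambda_{\psi_i(x)}a_i$. Then $\psi_i\in A$, and almost all
$\psi_i$ vanish by Lemma~\ref{summable}. So $\Delta(a)=\sum_i\psi_i\otimes a_i$
lies in $A\otimes A$ and satisfies \eqref{measuring}. The maps
$\pi_n:A^{\otimes n}\to D^n$ are injective, by induction on $n$ and the left
$M$-independence of the $a_i$. The verifications in
Proposition~\ref{bialgebroid} now show that $A$ is a bialgebra and that
$M\#A\cong M_1$.

Condition (1) says that the map $\gamma$ of \eqref{gamma} is bijective for $H=A$.
This holds if $A^{\cop}$ is a Hopf algebra. Conversely, let $\gamma$ be bijective
and put
\[
\bar S(a)(x)=(\eps\otimes\id)\gamma^{-1}(x\#a).
\]
Since $\gamma$ is $N$-bilinear, $\bar S(a)\in A$. Also $\gamma$ is a map of right
$A$-comodules, for the coactions given by $\Delta$ on the factor $A$. So is
$\gamma^{-1}$, whence $\gamma^{-1}(x\#a)=a\2\otimes\bar S(a\1)(x)$. Applying
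$\eps$ to the factor $A$ in $\gamma\gamma^{-1}=\id$ and $\gamma^{-1}\gamma=\id$
yields $a\2\bar S(a\1)=\eps(a)1=\bar S(a\2)a\1$. Thus $\bar S$ is an antipode for
$A^{\cop}$.
\end{proof}

\section{Non-projective extensions and independence of the conditions}

In this section we give a criterion for an extension to lie outside the D2 theory
and illustrate it with the quantum plane. We then prove
Theorem~\ref{realization} and the independence of (1) and (2), and end with two
problems.

\subsection*{Extensions with a fixed character}
A \textit{fixed character} of an $H$-module algebra $M$ is an algebra map
$\chi:M\to k$ with $\chi(h\lact m)=\eps(h)\chi(m)$.

\begin{lemma}\label{character}
Let $M/N$ be irreducible, with $A\neq k$ a bialgebra acting by evaluation and
$M_1=M\#A$. Suppose that $M$ has a fixed character $\chi$. Then $M_N$ is not
finitely generated projective, and $M/N$ is neither left nor right D2, even if
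infinite direct sums are allowed in the definition.
\end{lemma}

\begin{proof}
Choose $a\in A$ with $a\ne0$ and $\eps(a)=0$. Suppose that
$\id_M=\sum_j\lambda_{y_j}\xi_j$ is a finite sum with $\xi_j\in\Hom(M_N,N_N)$. As
$a(N)=0$, we have $a\xi_j=0$. The map $p=\chi\otimes\id:M\#A\to A$ is an algebra
map. Hence
\[
a=a\,p(\id_M)=\sum_j\chi(y_j)\,p(a\xi_j)=0,
\]
a contradiction.

If $M/N$ is right D2, it has a quasibasis \cite{K3}: there are $g_j\in A$ and
$u_j^1\otimes u_j^2\in(M\otimes_NM)^N$, with summation suppressed, such that
$1\otimes y=\sum_jg_j(y)u_j^1\otimes u_j^2$ for all $y$, each sum being finite.
Then $a(y)=\sum_jg_j(y)c_j$, where $c_j=u_j^1a(u_j^2)\in C_M(N)=k$. But
$c_j=\chi(c_j)=0$, so again $a=0$. The left D2 case is symmetric.
\end{proof}

\begin{example}
Let $M=k\langle u,v\rangle/(vu-quv)$, where $q\in k^\times$ is not a root of
unity, and let $n\ge2$. For $0\le i<n$ let $p_i$ be the projection onto the span
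$V_i$ of the monomials of degree $i$ modulo $n$. Put $N=V_0$. Only scalars commute
with both $u^n$ and $v^n$, so $M/N$ is irreducible.

Let $f:V_i\to M$ be right $N$-linear, and put $c=f(u^i)u^{-i}$ in the quantum
torus. For $w\in V_i$ we have $wu^n\in u^iN$, whence $f(w)=cw$. So
$c\in Mu^{-i}\cap Mv^{-i}=M$. It follows that the $p_i$ are a left $M$-basis of
$M_1$, and that $M_1=M\#(k\mathbb Z_n)^*$. This is a familiar instance of
Auslander's theorem. By Theorem~\ref{main}, conditions (1) and (2) hold. The
constant term is a fixed character, so $M/N$ is neither Frobenius nor D2.
\end{example}

\subsection*{Realization of bialgebras}
Fix a bialgebra $H$ with basis $\{h_i\}$. Call $(M,x,\chi)$ \textit{admissible}
if $M$ is an $H$-module algebra, $\chi$ is a fixed character, $x\in M$ has
$\chi(x)=1$, and the elements $x_i=h_i\lact x$ are left linearly independent over
$M$. An example is the tensor algebra of the left regular module $H$, with $x$ the
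generator $1_H$ and with $\chi$ extending $\eps$.

\begin{lemma}\label{step}
Every admissible triple $(M,x,\chi)$ embeds in an admissible triple
$(M',x,\chi')$ containing invariant elements $n_y$ $(y\in M)$, $t$ and $z$ such
that $xt=0$ and, for all $y\in M$:
\begin{enumerate}
\item[(a)] $xn_y=y$;
\item[(b)] if $yt=0$, then $y\in L:=\bigoplus_iMx_i$;
\item[(c)] if $yz=zy$, then $y\in k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin free variables $n_y$, $t$, $z$ to $M$, and let $H$ act trivially on them
and diagonally on words. This gives an $H$-module algebra. Let $M'$ be its
quotient by the relations
\begin{equation}\label{relations}
x_in_y=h_i\lact y,\qquad x_it=0\qquad\text{for all } i \text{ and } y.
\end{equation}
Their span is $H$-stable, so $M'$ is an $H$-module algebra. Since $1_H$ is a
combination of the $h_i$, we have $xn_y=y$ and $xt=0$. The formulas
$\chi'(n_y)=\chi(y)$ and $\chi'(t)=\chi'(z)=0$ extend $\chi$ to a fixed character
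of $M'$.

A left $M'$-module is a left $M$-module with $k$-linear operators $n_y,t,z$
satisfying \eqref{relations}. Let $W$ be an injective left $M$-module. As the
left ideal $L$ is free on the $x_i$, every system of equations $x_iw=w_i$, with
given $w_i\in W$, has a solution $w\in W$. Consequently, an $M'$-module structure
on an $M$-submodule $W_0\subseteq W$ extends to $W$. Indeed, for $w$ in a basis of
a vector space complement of $W_0$, we take for $n_yw$ a solution $w'$ of
$x_iw'=(h_i\lact y)w$, for $tw$ any element killed by $L$, and for $zw$ any
element of $W$.

First let $W_0=0$, and let $W$ be an injective module containing $M\oplus M/L$.
Since $M$ acts faithfully on $W$, the map $M\to M'$ is injective. We may choose
$t$ so that its image contains the coset $1+L$, which proves (b). We may choose
$z$ to be any linear operator on $W$, which proves (c).

Next let $W_0=M'$, and let $W$ be an injective $M$-module containing it. Suppose
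that $\sum_im_i'x_i=0$ in $M'$. Given $j$, choose $w\in W$ with
$x_iw=\delta_{ij}1_{M'}$ for all $i$. Applying the relation to $w$ gives
$m_j'=0$. So the new triple is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Starting from any admissible triple, Lemma~\ref{step} gives a chain
$M^{(0)}\subseteq M^{(1)}\subseteq\cdots$. Its union $(M,x,\chi)$ is admissible.
Let $N=M^H$. By (a), $M=xN$. By (c), $C_M(N)=k$.

The natural algebra map $M\#H\to\End(M_N)$ is injective, as we see by evaluating
at $x$. Let $f\in\End(M_N)$, and choose $j$ with $f(x)\in M^{(j)}$. For the
element $t\in M^{(j+1)}$ of the lemma, $f(x)t=f(xt)=0$. By (b),
$f(x)=\sum_im_ix_i$ with $m_i\in M$. Then $f$ agrees with $\sum_im_i\#h_i$ on $x$,
and hence on $xN=M$. So $M_1=M\#H$.

Since $H$ commutes with $N$ in $M\#H$, we get $A=C_M(N)\otimes H=H$. The module
$M_N$ is cyclic, so the remaining assertions follow from Lemma~\ref{character}.
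\end{proof}

Theorem~\ref{realization} shows that Theorem~\ref{main}(b) is sharp in two
respects. First, the side matters. If $H$ is the bialgebra of a finite monoid that
is not a group, then $M_1$ has a finite \emph{left} $M$-basis in $A$, and $A$ has
no antipode. Secondly, finiteness matters. Let $H^{\cop}$ be a Hopf algebra whose
antipode is not bijective \cite{T}. Then (1) holds by \eqref{gamma}, and again $A$
has no antipode.

\subsection*{Independence}

\begin{corollary}\label{independent}
Over any field there is an irreducible extension satisfying \textup{(1)} but not
\textup{(2)}, and one satisfying \textup{(2)} but not \textup{(1)}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{realization} to the group algebra $H=k\mathbb Z$. Then (1)
holds by \eqref{gamma}, and (2) fails by Proposition~\ref{finite}.

For the second example let $M$ be the Kronecker algebra. It has a basis
$p,q,\alpha,\delta$, where $p$ and $q=1-p$ are idempotents and
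$\alpha,\delta\in pMq$. Let $N$ be spanned by $p,q,\alpha$. An element commuting
with $p$ lies in $kp+kq$, and is a scalar if it also commutes with $\alpha$. So
$M/N$ is irreducible.

We have $M=N\oplus k\delta$ as $N$-bimodules. Also $M_1=M\oplus K$ as right
$N$-modules, where $K=\{f\in M_1\mid f(N)=0\}$. The map $f\mapsto f(\delta)$
identifies $K$ with $Mq$, which has dimension $3$. Thus $\dim M_1=7$. This is not
a multiple of $\dim M=4$, so (1) fails.

Each $f\in K$ satisfies $f\lambda_p=f$ and $f\lambda_\alpha=0$. The only $y\in M$
with $yp=y$ and $y\alpha=0$ is zero, because $Mp=kp$. Hence $\Hom(K_N,M_N)=0$. By
the coinduction adjunction,
\[
M_2\cong\Hom((M_1)_N,M_N)\cong\Hom(M_N,M_N)
\]
as vector spaces. So $\dim M_2=7$ and $M_2=M_1$. Condition (2) holds with basis
$\{1\}$.
\end{proof}

Theorem~\ref{main} has no auxiliary hypothesis, but its two extensions do, and we
leave open whether these are needed:
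\begin{enumerate}
\item[(I)] Does Theorem~\ref{algebroid}(i) hold when $R$ is not semilocal?
\item[(II)] Does Theorem~\ref{infinite} hold for every irreducible extension?
\end{enumerate}

\end{document}
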